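# Third-order adsorption and first return probability of a lattice walk stretched around a disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the simple random walk on the square lattice that joins opposite points of an impermeable disc of radius $R$ in $N=cR$ steps, $c>4$, and gains a factor $\beta$ at each contact with the disc. Fedotov and Nechaev argued that the first return probability of a stretched path carries a factor $\exp(-{\rm const}\,N^{1/3})$, and that this factor makes the adsorption transition first order. We prove the first statement with the exact constant. We show that the same factor governs the partition function up to and including the adsorption point $\beta_c$, which we determine. The second statement is false for this walk: the excess free energy is asymptotic to $\mathcal A(\beta-\beta_c)^3$, so the transition is of third order. The amplitude $\mathcal A$ is obtained explicitly from the scattering of the walk on a single lattice step.

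## I. Introduction

The adsorption of an ideal polymer is usually read off from its first return probability. A chain near a flat sticky wall is a sequence of independent excursions. The tail $t^{-3/2}$ of their lengths gives a free energy that grows quadratically above the threshold, while a tail with finite mean gives a first-order transition [1, 2].

Return statistics change when the chain is pulled tight around a convex obstacle. A path of $N$ steps, with $N$ proportional to the radius, stays in a layer of width $N^{1/3}$ [3, 4]. For Brownian motion, the resulting stretched exponential correction is classical in the theory of the heat kernel [5–7]. For a directed random walk above a concave floor, Ott and Velenik [8] proved that the correction lies between $e^{-c_+N^{1/3}}$ and $e^{-c_-N^{1/3}}$. They list the extension to spatial trajectories in $\mathbb Z^d$ as an open problem. In these works the obstacle does not attract the path.

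Fedotov and Nechaev [9] obtained the factor $\exp(-{\rm const}\,N^{1/3})$ for the first return to a disc from an optimal fluctuation argument, supported by path counting on the square lattice. They then gave each excursion of length $t$ a factor $\exp(-{\rm const}\,t^{1/3})$ and concluded that a stretched chain adsorbs through a first-order transition.

Here we treat the two-dimensional lattice walk rigorously, with backtracking and attraction included. We find the exact constant in the stretched exponential, the adsorption point, and the leading singularity of the free energy. The transition is of third order, because the boundary of a lattice disc is a staircase whose steps repel the chain. The threshold is lowest where the boundary is parallel to a lattice axis, and it rises linearly with the slope. Just above $\beta_c$, a gain of order $(\beta-\beta_c)^2$ is therefore collected on arcs of angular size $\beta-\beta_c$.

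A third-order transition was reported in [10] for a different reason, namely position-dependent hopping amplitudes. Adsorption on inclined or terraced walls has been studied for directed paths [11] and for self-avoiding chains in three dimensions [12]. Several of our tools are borrowed. The change of measure in Section III A is a two-dimensional version of the one in [8]. Coarse graining at weak coupling is in the spirit of [13], and the replacement of sparse absorbers by an effective boundary condition goes back to [14]. The Appendix uses the Wiener–Hopf method [15].

Section II defines the model and states the results. Section III treats the first return probability and the desorbed phase. Section IV derives the continuum limit of paths above a staircase, and Section V applies it to adsorption on the disc. Section VI discusses the outcome.

## II. Stretched lattice walk near a sticky disc

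### A. The model

For an integer $R$, let $\Omega=\{x\in\mathbb Z^2:|x|\ge R\}$. The contact layer $\partial$ consists of the sites of $\Omega$ with a neighbour outside $\Omega$. Fix $c>4$ and let $N=cR+O(1)$ be even. (The shortest paths around the disc have $4R$ steps.) The partition function is
$$
Z_N(\beta)=\sum_\omega\beta^{H(\omega)},\qquad H(\omega)=\#\{0<i<N:\omega_i\in\partial\},\tag{1}
$$
where $\omega$ runs over $N$-step nearest-neighbour paths in $\Omega$ from $A=(-R,0)$ to $B=(R,0)$.

The first return probability is $P_N=4^{-N}Z_N(0)$. It is the probability that the walk from $A$ avoids the disc and first returns to $\partial$ at step $N$, at the point $B$.

### B. Tension and speed along the circle

Let $\mathbf n(\phi)=(\sin\phi,\cos\phi)$ and $\mathbf t(\phi)=(\cos\phi,-\sin\phi)$. For a fugacity $0<z<1/4$, put
$$
M(\lambda)=z\sum_{\mathbf e}e^{\lambda\cdot\mathbf e}=2z(\cosh\lambda_1+\cosh\lambda_2),
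$$
where $\mathbf e\in\{\pm\mathbf e_1,\pm\mathbf e_2\}$. The curve $M=1$ is strictly convex and surrounds the origin. Define the tilt $\lambda(\phi)$, the speed $v(\phi)>0$ and the tension $\tau(\phi)>0$ by
$$
M(\lambda)=1,\qquad\nabla M(\lambda)=v\,\mathbf t,\qquad\tau=\lambda\cdot\mathbf t.\tag{2}
$$
Differentiation in $\phi$ gives
$$
\lambda'=-\rho\,\mathbf n,\qquad\tau+\tau''=\rho,\qquad\rho=\frac{v}{\mathbf n\cdot\nabla^2M\,\mathbf n}>0.\tag{3}
$$
Thus the step distribution $ze^{\lambda\cdot\mathbf e}$ has mean $v\mathbf t$ and normal variance $v/\rho$. If $\mathsf C$ is its covariance matrix, differentiation in $z$ gives
$$
\frac{\partial\tau}{\partial\ln z}=-\frac1v,\qquad\frac{\partial v}{\partial\ln z}=-\frac1{v\,\mathbf t\cdot\mathsf C^{-1}\mathbf t}<0.\tag{4}
$$
We have $v\to1/(|\cos\phi|+|\sin\phi|)$ as $z\to0$, and $v\to0$ as $z\to1/4$. Hence, for each $c>4$, exactly one $z$ satisfies
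$$
\int_0^\pi\frac{d\phi}{v(\phi)}=c.\tag{5}
$$
From now on $z$ has this value. With $a_1\approx-2.338$ the first zero of the Airy function, set
$$
\tau_1=|a_1|(\rho/2)^{1/3},\qquad\Sigma=\int_0^\pi\tau\,d\phi,\qquad\nu=\int_0^\pi\tau_1\,d\phi.
$$

Define $m>0$ by $\cosh m=1/(2z)-1$, and let $b=2\sinh m$. Then $\lambda(0)=(m,0)$, $v(0)=zb$ and $\rho(0)=b/2$. Finally, define $\gamma(\theta)\ge m$ by $\cosh\gamma=\cosh m+1-\cos\theta$, and put
$$
\kappa=\sinh m\,\coth J,\qquad J=m+\frac1{2\pi}\int_0^\pi\ln\frac{e^{\gamma(\theta)}-e^{-m}}{e^{\gamma(\theta)}-e^{m}}\,d\theta.\tag{6}
$$
Note that $\kappa>\sinh m$.

### C. Results

**Theorem 1.** *Let $\beta_c=1/(1-z)$. For every $0\le\beta\le\beta_c$,*
$$
\ln Z_N(\beta)=-N\ln z-\Sigma R-\nu R^{1/3}+o(R^{1/3}).\tag{7}
$$
*In particular, $P_N=(4z)^{-N}e^{-\Sigma R}\exp[-(\nu c^{-1/3}+o(1))N^{1/3}]$.*

**Theorem 2.** *Let $f^+(\beta)$ and $f^-(\beta)$ be the upper and lower limits of $N^{-1}\ln[Z_N(\beta)/Z_N(\beta_c)]$ as $R\to\infty$. As $\beta\downarrow\beta_c$,*
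$$
f^\pm(\beta)=(\mathcal A+o(1))(\beta-\beta_c)^3,\qquad\mathcal A=\frac{2(1-z)^6}{3c\,z^3\kappa\sinh m}.\tag{8}
$$
*The upper and lower limits of the contact density $\langle H\rangle/N$ are both $(3\mathcal A\beta_c+o(1))(\beta-\beta_c)^2$.*

In the proofs, a path $\omega$ of any length $n$ has the weight
$$
p(\omega)=z^n\beta^{\#\{i<n:\ \omega_i\in\partial\}}.
$$
The letter $C$ denotes constants that depend only on $c$, unless a subscript indicates otherwise.

## III. First return probability and the desorbed phase

### A. Lower bound from paths without contacts

**Lemma 1.** *Fix an arc $I=[\phi_a,\phi_b]$ of length between $\pi/4$ and $\pi$, and put $n_I=R\int_Id\phi/v$. Let $x,x'\in\Omega$ remain at bounded distance from $R\mathbf n(\phi_a)$ and $R\mathbf n(\phi_b)$. Suppose that $n$ has the parity of $\|x-x'\|_1$ and that $|n-n_I|\le R/C$. The number $\mathcal N$ of $n$-step paths from $x$ to $x'$ with all intermediate sites in $\Omega\setminus\partial$ satisfies*
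$$
\ln(z^n\mathcal N)\ge-R\int_I\tau-R^{1/3}\int_I\tau_1-C\frac{(n-n_I)^2}R-o(R^{1/3}).\tag{9}
$$

*Proof.* Fix a small $\epsilon>0$. Let $\mathcal B(\phi)$ be the box of points $R\mathbf n+\xi$ with
$$
\epsilon R^{1/3}\le\xi\cdot\mathbf n\le2\epsilon R^{1/3},\qquad|\xi\cdot\mathbf t|\le\epsilon R^{1/3}.
$$
We can join $x$ to any site of $\mathcal B(\phi_a)$ of the right parity in exactly $n_0=\lceil10\epsilon R^{1/3}\rceil$ steps without contacts. To do so, move away from the disc, go to the site, and spend the remaining steps on one edge. The same holds at $x'$. It remains to count paths of $n'=n-2n_0$ steps from a given site of $\mathcal B(\phi_a)$ to $\mathcal B(\phi_b)$.

Choose a fugacity $z'$ for which $R\int_Id\phi/v=n'$, and for now evaluate all quantities at $z'$. Solve $\dot\phi=v(\phi)$ with $\phi(0)=\phi_a$. A subscript $i$ will mean evaluation at $\phi(i/R)$. Let $\mathbf P$ be the law of the walk whose $i$-th step has distribution $z'e^{\lambda_i\cdot\mathbf e}$, and put $\xi_i=\omega_i-R\mathbf n_i$.

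By (3), $\lambda_i-\lambda_{i-1}=-v_i\rho_i\mathbf n_i/R+O(R^{-2})$. Also $|\xi_i|\le CR$. Summation by parts in $\sum_i\lambda_i\cdot(\omega_{i+1}-\omega_i)$ therefore gives, for each path between the boxes,
$$
(z')^{n'}=\mathbf P(\omega)\exp\Big[-R\int_I\tau-\frac1R\sum_iv_i\rho_i\,\xi_i\cdot\mathbf n_i+O(1+\epsilon R^{1/3})\Big].\tag{10}
$$

Divide time into blocks of $(T+o(1))R^{2/3}$ steps, with $T$ large and fixed. Keep the paths that end each block in the current box and satisfy $\xi_i\cdot\mathbf n_i\ge2$ at all times. These paths have no contacts.

The increments of $\xi$ have mean $O(1/R)$. By the invariance principle, $R^{-1/3}\xi$ converges within a block to a Brownian motion with covariance $\mathsf C$. By compactness, the convergence is uniform in the angle, in $z'$ and in the starting point.

The normal component is killed at zero and feels the potential $v\rho y$. The corresponding operator $-\frac v{2\rho}\partial_y^2+v\rho y$ has lowest eigenvalue $v\tau_1$, with a positive Airy eigenfunction. The tangential increment is a multiple of the normal increment plus an independent nondegenerate Brownian motion. Given the normal motion, the tangential condition at the end of the block thus has probability at least $C_\epsilon^{-1}T^{-1/2}$.

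Each block consequently contributes at least $C_\epsilon^{-1}T^{-1/2}e^{-v\tau_1T}$ to the expectation of the exponential of the sum in (10). The product over blocks is at least
$$
\exp\Big[-R^{1/3}\Big(\int_I\tau_1+C_\epsilon\frac{\ln T}T+o(1)\Big)\Big].
$$

We now return from $z'$ to $z$. By (4), $|z'-z|\le C|n'-n_I|/R$, and $-n'\ln z-R\int_I\tau$ is stationary at $z'$ as a function of the fugacity. The replacement therefore costs at most $C(n'-n_I)^2/R+O(1)$, including the change in $\tau_1$. Letting $T\to\infty$ and then $\epsilon\to0$ proves (9). ∎

### B. Upper bound from a supersolution

Upper bounds are needed only at $\beta_c$ and slightly above it. Define $\eta\ge0$ by
$$
\frac1\beta=1-z(1+\eta),\qquad\text{so that}\qquad\eta\sim\frac{(1-z)^2}z(\beta-\beta_c).\tag{11}
$$
Since $3z\beta_c<1$, we may assume $3z\beta<1$. A contact site has at most three allowed neighbours, and $4z<1$. Hence all paths issued from a given site have total weight at most $C$.

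Introduce coordinates $(\phi,u)$ by
$$
x=R\,[\mathbf n(\phi)+u\,\mathbf d(\phi)],\qquad\mathbf d=(-\lambda_2,\lambda_1)/\tau.
$$
Here $\lambda\cdot\mathbf d=0$, $\mathbf n\cdot\mathbf d=1$ and $\lambda\cdot\mathbf d'=\rho$. The Jacobian is proportional to $\tau+\rho u$, so it does not vanish for $u\ge0$. The map is proper and is bijective on the circle. It is therefore a diffeomorphism onto the exterior of the disc, and it extends slightly inside. We have
$$
\nabla\phi=\frac{\lambda}{R(\tau+\rho u)},\qquad\nabla u=\frac{\mathbf n+O(u)}R.\tag{12}
$$
These coordinates respect the lattice symmetries, and $0<\phi<\pi/4$ is the octant $0<x_1<x_2$. We work in $|x|\le R+N$, where $u$ is bounded and one step changes $\phi$ by less than $C_0/R$.

Let $W(\phi_a,\phi_b)$ be the total weight of paths of at most $N$ steps that stay in $\phi_a<\phi<\phi_b$, start at $\phi<\phi_a+C_0/R$, and end at $\phi>\phi_b-C_0/R$.

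A path from $A$ to $B$ crosses the four upper octants or the four lower ones. Split each octant at the image of an angle $\phi_*\in(0,\pi/4)$. For each of the eight sectors, take the part of the path between its first passage of the far side and its last preceding passage of the near side. These parts are disjoint in time. The connecting pieces have bounded total weight, and time reversal changes a weight by at most a factor $\beta$. Hence
$$
z^NZ_N(\beta)\le C\,[W(0,\phi_*)\,W(\phi_*,\pi/4)]^4.\tag{13}
$$

In the first octant, the lower neighbour of every contact site lies inside the disc. Suppose that a positive function $\psi$ satisfies, in a sector of this octant,
$$
z\sum_{\mathbf e}\psi(x+\mathbf e)\le(1+\delta)\psi(x)\ \ \text{for all }x,\qquad\psi(x-\mathbf e_2)\ge(1+\eta-\delta)\psi(x)\ \ \text{for }x\in\partial.\tag{14}
$$
At a contact site, (11) then gives
$$
z\beta\sum_{x+\mathbf e\in\Omega}\psi(x+\mathbf e)\le\beta\,[1+\delta-z(1+\eta-\delta)]\,\psi(x)\le(1+C\delta)\psi(x).
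$$
By iteration, the $n$-step paths from $x$ inside the sector obey
$$
\sum_\omega p(\omega)\psi(\omega_n)\le e^{C\delta n}\psi(x).\tag{15}
$$

**Lemma 2.** *Fix $\phi_*\in(0,\pi/4)$.*

*(a) If $\eta=0$, then $\ln W(0,\phi_*)\le-R\int_0^{\phi_*}\tau+O(\ln R)$.*

*(b) If $\ln(1+\eta)<|\lambda_2(\phi_*)|$, then*
$$
\ln W(\phi_*,\pi/4)\le-R\int_{\phi_*}^{\pi/4}\tau-R^{1/3}\int_{\phi_*}^{\pi/4}\tau_1+o(R^{1/3}).
$$

*Proof.* By (3), $\lambda_2$ decreases from zero on $[0,\pi/4]$.

(a) Take $\psi=\exp(R\int_0^\phi\tau)$. Its logarithmic gradient is $\lambda\tau/(\tau+\rho u)$. This vector lies in $\{M\le1\}$ and has a nonpositive second component. Thus (14) holds with $\delta=O(1/R)$. Sum (15) over lengths and starting points.

(b) Fix $\epsilon\in(0,1)$ and let $Q(y)=\mathrm{Ai}(y+(1-\epsilon/2)a_1)+\epsilon'$. The Airy term is positive on $[0,\infty)$. For sufficiently small $\epsilon'>0$, we therefore have
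$$
Q''-yQ\le-(1-\epsilon)|a_1|Q\qquad(y\ge0).\tag{16}
$$
The function $Q$ is bounded away from zero, and it is bounded together with its derivatives. Take
$$
\psi=Q(y)\exp\int_0^\phi\big(R\tau+(1-\epsilon)R^{1/3}\tau_1\big),\qquad y=(2\rho^2)^{1/3}R^{2/3}u.
$$
We expand using (12), with constants that may depend on $\epsilon$. The leading term in $Q'$ vanishes because $\nabla M(\lambda)\cdot\mathbf n=0$. This leaves
$$
z\sum_{\mathbf e}\frac{\psi(x+\mathbf e)}{\psi(x)}=M(\tilde\lambda)+R^{-2/3}v\Big(\frac\rho2\Big)^{1/3}\frac{Q''}Q+O(R^{-1/3}u+R^{-1}),\tag{17}
$$
where $\tilde\lambda=\lambda\,[\tau+(1-\epsilon)R^{-2/3}\tau_1]/(\tau+\rho u)$.

For $u\le R^{-1/2}$, the right side of (17) equals
$$
1+R^{-2/3}v(\rho/2)^{1/3}\big[(1-\epsilon)|a_1|-y+Q''/Q\big]+O(R^{-5/6}),
$$
and the bracket is nonpositive by (16). For $u>R^{-1/2}$, convexity and $M(0)<1$ give $M(\tilde\lambda)\le1-u/C$, so the right side is below one.

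At contact sites, $\psi(x-\mathbf e_2)/\psi(x)=e^{|\lambda_2(\phi)|}+O(R^{-1/3})>1+\eta$. Hence (14) holds with $\delta=O(R^{-5/6})$. Apply (15), in which $\delta N=O(R^{1/6})$, and let $\epsilon\to0$. ∎

*Proof of Theorem 1.* Lemma 1 with $I=[-\pi/2,\pi/2]$ gives the lower bound in (7) at $\beta=0$. Equation (13) and Lemma 2, followed by $\phi_*\to0$, give the upper bound at $\beta=\beta_c$. Since $Z_N$ increases with $\beta$, the theorem follows. ∎

## IV. Statistics of paths above a staircase

By Lemma 2(b), a small excess attraction can change the leading order only within an angle $O(\eta)$ of the lattice axes. There the boundary consists of long terraces.

### A. Representation by a reflected walk

A staircase is a function $w:\mathbb Z\to\mathbb Z$ with $w(j-1)-w(j)\in\{0,1\}$. A site is allowed if its height $U(x)=x_2-w(x_1)$ is nonnegative. The contact sites form the floor $U=0$. A *corner* is a floor site whose left neighbour is forbidden.

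Fix $T$ and $s\ge0$, put $\ell=\lfloor T\eta^{-2}\rfloor$, and let $\eta\to0$. The staircase may depend on $\eta$, subject to the following hypothesis.

**(H)** Corner columns are at least $1/(C_1\eta)$ apart, and $\eta[w(0)-w(j)]-s\eta^2j\to0$ uniformly for $0\le j\le\ell$.

Let $X_t$ jump right at rate $e^m$ and left at rate $e^{-m}$, so that its drift is $b$. Let $S_t$ be an independent walk, started at zero, that jumps by $+1$ and by $-1$ at rate one each. Define
$$
Y_t=Y_0+S_t+L_t,\qquad L_t=\sup_{r\le t}\,(w(X_r)-Y_0-S_r)_+,\qquad U_t=Y_t-w(X_t).\tag{18}
$$
The walker $(X,Y)$ is thus lifted whenever it would enter a forbidden site. Let $\Lambda_t$ be the time it has spent on the floor, and $\sigma$ the time it first reaches column $\ell$. Let $\sigma^\dagger$ be the time of its first leftward jump from a corner. We say that it is *killed* at $\sigma^\dagger$.

The walker leaves a bulk site at rate $1/z$ and a floor site at rate $1/z-1$, killing included. By (11), $1/z-1-\eta=1/(z\beta)$. Integrating over holding times therefore gives
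$$
V(x):=\mathbf E_x\big[e^{\eta\Lambda_\sigma}F(\eta U_\sigma);\ \sigma<\sigma^\dagger\big]=e^{m(\ell-x_1)}\sum_\omega p(\omega)F(\eta U(\omega_{\rm end})).\tag{19}
$$
The sum is over allowed paths from $x$, stopped on reaching column $\ell$. The identity holds path by path. We need two estimates, both uniform over starting sites with $0\le x_1\le\ell$.

*Exponential moments.* The time $\sigma$ is a sum of at most $\ell$ independent passage times with exponential tails. The variable $X_0-\inf_tX_t$ is geometric. By (H),
$$
L_t\le\sup_{r\le t}|S_r|+1+C_1\eta\,(X_0-\inf_rX_r).
$$
It follows that each exponential moment of $\eta^2\sigma$, $\eta L_\sigma$ and $\eta|U_\sigma-U_0|$ stays bounded as $\eta\to0$.

The number $L^\downarrow_t\le L_t$ of blocked downward jumps has compensator $\Lambda_t$. Thus $\exp[-aL^\downarrow_t+(1-e^{-a})\Lambda_t]$ is a positive martingale. For $a>0$, the Cauchy–Schwarz inequality gives
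$$
\mathbf Ee^{(1-e^{-a})\Lambda_\sigma/2}\le(\mathbf Ee^{aL_\sigma})^{1/2}.
$$
So the exponential moments of $\eta\Lambda_\sigma$ are bounded too. In particular, events of vanishing probability can be neglected in (19). The same bounds show that, during a time $o(\eta^{-2})$, both $\eta\Lambda$ and the change in $\eta U$ tend to zero in probability.

*Killing over short times.* For $t_0\ge1$ and $\epsilon\le1$, we claim that
$$
\mathbf P_x(t_0<\sigma^\dagger\le\epsilon\eta^{-2})\le C(t_0^{-1/2}+\epsilon^{1/2})+o(1).\tag{20}
$$
Outside an event of probability $O(\eta^{-2}e^{-1/(C\eta)})$, the process $X$ never falls $1/(C_1\eta)$ behind its running maximum before time $\eta^{-2}$. Then $w(X_t)\le w(X_r)+1$ for $r\le t$, and (18) gives $U_t\ge\sup_{r\le t}(S_t-S_r)-1$. For such a trajectory of $X$, the reflection principle yields
$$
\mathbf P(U_t=0\mid X)\le Ct^{-1/2}.\tag{21}
$$

The mean total time that $X$ spends in a visited column is $1/b$. Hence its mean time in corner columns during $[t,2t]$ is at most $C(1+\eta t)$. Killing occurs at rate $e^{-m}$ at corners, so its probability in this interval is at most $Ct^{-1/2}(1+\eta t)$. Summing over dyadic intervals proves (20).

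### B. Continuum limit

The heat kernel of $\partial_y^2$ on $y>0$, with the Robin condition $(\partial_y+\alpha)\mathcal K=0$ at zero, is
$$
\mathcal K_\alpha(t;y,y')=G_t(y-y')+G_t(y+y')+2\alpha\int_0^\infty e^{\alpha r}G_t(y+y'+r)\,dr,\tag{22}
$$
where $G_t(y)=(4\pi t)^{-1/2}e^{-y^2/4t}$.

**Lemma 3.** *Assume (H), and let $F\ge0$ be bounded and uniformly continuous. Let $x_1=0$ and $\eta U(x)\to y$. If $y>0$, then*
$$
V(x)\to e^{-bs^2T/4}\int_0^\infty\mathcal K_{1-\kappa s}(T/b;y,y')\,e^{bs(y'-y)/2}F(y')\,dy'.\tag{23}
$$
*If $y=0$, the right side bounds $\limsup V(x)$.*

*Proof.* Give a site the scaled coordinates $(t,y)=(\eta^2(\ell-x_1),\eta U(x))$. Call a sequence of sites *regular* if its distance from the corners tends to infinity. By (20), a walker started along a regular sequence is killed within a time $o(\eta^{-2})$ with vanishing probability.

*Step 1: compactness.* Take two regular sequences $x,x'$ with the same limiting scaled coordinates. Run the walker that is further left until it reaches the column of the other. Then give the two walkers the same horizontal jumps and independent vertical jumps until they meet. After that, move them together.

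When they first share a column, their heights differ by $o(1/\eta)$ in probability. Before they meet, only the lower one can be lifted, so they meet no later than two free walks would. The coupling therefore succeeds in a time $o(\eta^{-2})$, in probability.

With probability tending to one, neither walker is killed during this time, and $\eta\Lambda$ and $\eta U$ change by $o(1)$. Hence $V(x)-V(x')\to0$. If column $\ell$ is reached before the meeting, we use the uniform continuity of $F$.

By the Arzelà–Ascoli argument, along a subsequence there is a bounded continuous function $\bar V$ on $[0,T]\times[0,\infty)$ such that $V(x)\to\bar V(t,y)$ for all regular sequences. The short-time estimates also give $\bar V(0,y)=F(y)$.

*Step 2: values near corners.* Let $x$ stay at bounded distance from a corner, with $t>0$. Run the walker for a time $t_0$ that tends to infinity slowly. Its position is then regular with probability tending to one, so
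$$
V(x)=\mathbf P_x(\sigma^\dagger>t_0)\,\bar V(t,0)+o(1).
$$
In particular, $\limsup V(x)\le\bar V(t,0)$. At the corner itself, $V\to\chi\bar V(t,0)$. Here $\chi$ is the probability that the walker is never killed when it starts at the corner of a staircase with a single step. The Appendix shows that
$$
e^m\chi-\sinh m=\kappa.\tag{24}
$$

*Step 3: the limiting equation.* For $x_1<\ell$, decomposing (19) according to the first step gives
$$
\sum_{x+\mathbf e\ {\rm allowed}}e^{m\,\mathbf e\cdot\mathbf e_1}V(x+\mathbf e)=\big[z^{-1}-(1+\eta)\mathbf 1_{U(x)=0}\big]V(x).
$$
Take $\Phi\in C_c^\infty((0,T)\times\mathbb R)$, evaluated at $t=\eta^2(\ell-x_1)$ and $y=\eta(x_2-w(0))+s\eta^2x_1$. By (H), this $y$ equals $\eta U+o(1)$. Multiply the equation by $\eta\Phi$ and sum over allowed sites. The coefficient of $V(x)$ is the sum of three terms:

- At every site there is a term $\eta^3(b\Phi_t-bs\Phi_y+\Phi_{yy})+O(\eta^4)$.
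- On the floor there is an additional term $\eta[(1+\eta)\Phi(x)-\Phi(x-\mathbf e_2)]=\eta^2(\Phi+\Phi_y)+O(\eta^3)$.
- At a corner there is a further term $-\eta e^m\Phi(x-\mathbf e_1)$.

By (H), $\eta$ times the counting measure of the corners converges to $s\,dt$. The sites near corners form a vanishing fraction of the floor. Steps 1 and 2 therefore give
$$
\iint\bar V\,(b\Phi_t-bs\Phi_y+\Phi_{yy})\,dt\,dy+\int\bar V\,[\Phi_y+(1-se^m\chi)\Phi]\Big|_{y=0}dt=0.
$$
Substitute $\bar V=e^{-bsy/2-bs^2t/4}\tilde V$ and $\Phi=e^{bsy/2+bs^2t/4}\tilde\Phi$. Using (24), we obtain
$$
\iint\tilde V\,(b\tilde\Phi_t+\tilde\Phi_{yy})\,dt\,dy+\int\tilde V\,[\tilde\Phi_y+(1-\kappa s)\tilde\Phi]\Big|_{y=0}dt=0.
$$

Since $\tilde V$ grows at most exponentially, test functions with Gaussian decay in $y$ are admissible. Take $\tilde\Phi=a(t)\,\mathcal K_{1-\kappa s}((T-t)/b;y_0,y)$ with $a\in C_c^\infty(0,T)$. The identity then says that
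$$
\int_0^\infty\tilde V(t,y)\,\mathcal K_{1-\kappa s}((T-t)/b;y_0,y)\,dy
$$
does not depend on $t$. Comparing $t\to0$ with $t\to T$ identifies $\bar V(T,y_0)$ as the right side of (23), for every subsequential limit. ∎

### C. Weight of one block

For $\alpha\le1$ and $t\ge1$, the kernel satisfies
$$
\int_0^\infty\mathcal K_\alpha(t;y,y')\,dy'\le2e^{\alpha_+^2t},\qquad\min_{y,y'\in[1,2]}\mathcal K_\alpha(t;y,y')\ge C^{-1}t^{-3/2}e^{\alpha_+^2t}.\tag{25}
$$
The integral is an exponential moment of the boundary local time of a reflected Brownian motion. That local time is stochastically dominated by the modulus of a centred Gaussian of variance $2t$, which gives the first bound. For the second bound with $\alpha\le2/\sqrt t$, use $\mathcal K_\alpha\ge G_t(y-y')-G_t(y+y')$. For larger $\alpha$, the last term of (22) is at least $\alpha e^{-4\alpha}e^{\alpha^2t}$.

Put
$$
h(s)=\frac{(1-\kappa s)_+^2}b-\frac{bs^2}4.
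$$
Assume (H), $T\ge b$ and $s\le s_*:=4/b$. For small $\eta$, the paths from a site $x$ of column $0$, stopped at column $\ell$, obey the following two bounds.

**Upper bound.** If $q=-bs\eta/2+o(\eta)$, then for every such $x$,
$$
\sum_\omega p(\omega)\,e^{qU(\omega_{\rm end})}\le3\,e^{-m\ell+Th(s)}\,e^{qU(x)}.\tag{26}
$$
By the moment bounds we may take $q=-bs\eta/2$. It suffices to consider sequences along which $\eta U(x)$ has a finite or infinite limit. For a finite limit, apply Lemma 3 with $F(y)=e^{-bsy/2}$, followed by (25). For an infinite limit, the walker misses the floor with probability tending to one. Then $\eta(U_\sigma-U_0)$ converges to a Gaussian with mean $sT$ and variance $2T/b$, and the relevant expectation tends to $e^{-bs^2T/4}\le e^{Th(s)}$.

**Lower bound.** Suppose that $\eta U(x)\in[1,2]$. Call a path *good* if it ends with $\eta U\in[1,2]$, stays to the right of column $-\ell$, and has a number of steps within $\eta^{-5/4}$ of $\ell/v(0)$. Then
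$$
\sum_{\omega\ {\rm good}}p(\omega)\ge C^{-1}T^{-3/2}e^{-m\ell+Th(s)}.\tag{27}
$$
To see this, apply Lemma 3 and (25) with a fixed nonzero $F\le1$ supported in $[1,2]$. The other two conditions fail with vanishing probability. Indeed, backtracking has a geometric tail. Also, $\sigma=\ell/b+O(1/\eta)$ in probability, jumps are attempted at rate $1/z$, and only $O(1/\eta)$ of them are blocked.

## V. Adsorption of stretched paths on the disc

We now prove Theorem 2. The limits are taken in the order $R\to\infty$, then $\eta\to0$, then $T\to\infty$.

Put $\phi_*=s_*\eta$. Then $|\lambda_2(\phi_*)|\sim2\eta$, so Lemma 2(b) applies beyond $\phi_*$. For $0\le j\le R\sin\phi_*$, the top of the disc is the staircase $w(j)=\lceil\sqrt{R^2-j^2}\,\rceil$. Extend it by constants on both sides. Define blocks of columns $[k\ell,(k+1)\ell]$ for
$$
0\le k<k_*=\lfloor R\sin\phi_*/\ell\rfloor-1,
$$
and put $s_k=k\ell/(\eta R)$.

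After a translation, block $k$ satisfies (H) along any sequence with $\eta\to0$, $R\ge\eta^{-6}$ and $s_k\to s$. By compactness, (26) and (27) hold with $s=s_k$ for all blocks at once when $\eta$ is small.

There are $O(\eta^3R/T)$ blocks. Their exponents form a Riemann sum:
$$
\lim_{R\to\infty}\frac1R\sum_{k<k_*}[-m\ell+Th(s_k)]=-m\sin\phi_*+\eta^3\Big[\int_0^{s_*}h(s)\,ds+o(1)\Big].
$$
Since $1/\kappa<s_*$, the integral equals $1/(3\kappa b)-bs_*^3/12$. By (3), $\int_0^{\phi_*}\tau=m\sin\phi_*+b\phi_*^3/12+O(\eta^4)$. Therefore
$$
\lim_{R\to\infty}\frac1R\sum_{k<k_*}[-m\ell+Th(s_k)]=-\int_0^{\phi_*}\tau+\frac{\eta^3}{3\kappa b}+o(\eta^3).\tag{28}
$$

### A. Upper bound on the free energy

A path counted in $W(0,\phi_*)$ starts to the left of column $\ell$ and ends to the right of column $k_*\ell$. Cut it at its first visits to the columns $\ell,2\ell,\dots,k_*\ell$. The initial pieces have total weight at most $CR^2$.

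For the final piece, use $\psi(x)=\exp[\lambda(\phi_*)\cdot(x-R\mathbf n(\phi_*))]$. This function satisfies (14) with $\delta=0$. It equals one on the half-line $\phi=\phi_*$, and the path ends at bounded distance from that half-line. By (15), the final pieces starting at height $U$ have total weight at most $C_{\eta,T}\,Ne^{\lambda_2(\phi_*)U}$.

In block $k$, use (26) with
$$
q_k=\lambda_2(\arcsin(k\ell/R))=-bs_k\eta/2+o(\eta).
$$
We have $0\ge q_1\ge q_2\ge\dots\ge\lambda_2(\phi_*)$. Since heights are nonnegative, $e^{q_{k+1}U}\le e^{q_kU}$. The bounds can therefore be multiplied, starting from the last block. With (28), this gives
$$
\limsup_{R\to\infty}\frac1R\ln W(0,\phi_*)\le-\int_0^{\phi_*}\tau+\eta^3\Big[\frac1{3\kappa b}+\frac CT+o(1)\Big].
$$
Equation (13) and Lemma 2(b) now yield
$$
\limsup_{R\to\infty}\frac1R\ln(z^NZ_N)\le-\Sigma+\eta^3\Big[\frac4{3\kappa b}+\frac CT+o(1)\Big].\tag{29}
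$$

### B. Lower bound on the free energy

Start at $(0,R+\lceil1/\eta\rceil)$ and concatenate good paths through all the blocks. The true boundary is flat for $|x_1|\le\ell$ when $R$ is large. These paths therefore lie in $\Omega$ and have the same contacts as above the staircase.

Their total weight is at least the product of the bounds (27). At the cost of a factor polynomial in $R$, we may fix their endpoint and their length $n_1$. The definition of a good path gives
$$
n_1=R\int_0^{\phi_*}\frac{d\phi}v+O(\eta^{7/4}R).
$$

Use four copies of this family, obtained by lattice symmetries and time reversal. Place one next to $A$, two meeting above the top of the disc, and one next to $B$. Join $A$ and $B$ to their copies by straight segments of $\lceil1/\eta\rceil$ steps.

Two arcs congruent to $I=[\phi_*,\pi/2-\phi_*]$ remain. Share the remaining steps between them as evenly as parity allows. The parities are compatible because the arcs are mirror images and $N$ is even. By (5), each arc receives $n_I+O(\eta^{7/4}R)$ steps. By Lemma 1, each contributes at least
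$$
\exp\Big[-R\int_I\tau-C\eta^{7/2}R-o(R)\Big].
$$
All pieces have prescribed lengths, so distinct choices give distinct $N$-step paths. Using (27) and (28), we find
$$
\liminf_{R\to\infty}\frac1R\ln(z^NZ_N)\ge-\Sigma+\eta^3\Big[\frac4{3\kappa b}-\frac{C\ln T}T-o(1)\Big].\tag{30}
$$

### C. Order of the transition

By Theorem 1, $R^{-1}\ln(z^NZ_N(\beta_c))\to-\Sigma$. Since $T$ is arbitrarily large, (29) and (30) give
$$
f^\pm(\beta)=\frac{4\eta^3}{3c\kappa b}\,(1+o(1)).
$$
Substituting (11) and $b=2\sinh m$ gives (8).

The function $\ln Z_N$ is convex in $\ln\beta$, with derivative $\langle H\rangle$. Bound this derivative by the difference quotients between $\beta$ and $\beta\pm\epsilon(\beta-\beta_c)$. Applying (8) and letting $\epsilon\to0$ gives the stated contact density. This completes the proof of Theorem 2. ∎

## VI. Discussion

Theorem 1 confirms the exponent $1/3$ proposed in [9], as a correction to the exponential cost of stretching, and supplies its coefficient. For large $c$, the curve $M=1$ approaches a circle of radius $2\pi/c$. The correction then becomes $|a_1|\pi^{4/3}c^{-2/3}N^{1/3}$, with the dependence on $c$ found in [9].

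The coefficient does not depend on $\beta$ up to and including $\beta_c$. In particular, the fraction $Z_N(0)/Z_N(1)$ of disc-avoiding paths that make no contact is $e^{-o(N^{1/3})}$. The stretched exponential is thus the price of going around the disc, and it is paid whether or not contacts are allowed.

This locates the difficulty with the first-order argument. The factor $\exp(-{\rm const}\,t^{1/3})$ describes an excursion of length $t$ around a disc whose radius is proportional to $t$. All excursions of one chain see the same radius. The correction in Lemmas 1 and 2 is an integral along the arc, of order $tR^{-2/3}$, and does not change the flat-wall weight of a short excursion in that way.

The order of the transition is instead set by the Robin coefficient in Lemma 3. In lattice units it equals $\eta-\kappa|\phi|$ at an angle $\phi=O(\eta)$ from an axis. The gain per unit length is $(\eta-\kappa|\phi|)_+^2/b$, and its integral over $\phi$ produces the cubic law.

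The mechanism relies on the lattice structure of the boundary. For a rotationally invariant model we expect all orientations to adsorb at once, through a second-order transition. That case and the sphere in three dimensions are not treated here. We have also not proved that $f^+=f^-$ at a fixed $\beta>\beta_c$; Theorem 2 shows that both have the same leading singularity.

## Appendix: Scattering on a single step

We prove (24). Let $w(j)=1$ for $j<0$ and $w(j)=0$ for $j\ge0$. Start the walker at the corner $(0,0)$. Write the mean time it spends at $x$ before being killed as $e^{mx_1}g(x)$, and put $g_0=g(0,0)$. Since $\chi=1-e^{-m}g_0$, we must show that $\cosh m-g_0=\kappa$.

As in (19), $g$ is a sum of path weights at $\beta_c$, up to a bounded factor. It is therefore summable. It satisfies
$$
\big[2\cosh m+2-\mathbf 1_{U(x)=0}\big]g(x)-\sum_{x+\mathbf e\ {\rm allowed}}g(x+\mathbf e)=\delta_{x,0}.\tag{A1}
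$$

Extend $g$ by setting $g(j,0)=g(j,1)$ for $j<0$. The bulk equation then holds on every row $k\ge1$. For $\zeta=e^{i\theta}$, the sums $\hat g_k=\sum_jg(j,k)\zeta^j$ are bounded in $k$, so $\hat g_k=e^{-k\gamma(\theta)}\hat g_0$.

The difference $D=\hat g_0-\hat g_1$ contains only nonnegative powers of $\zeta$. On the other hand,
$$
e^\gamma D=(2\cosh m+1-\zeta-\zeta^{-1})\hat g_0-\hat g_1
$$
contains only nonpositive powers, by (A1) at the sites $(j,0)$ with $j\ge1$.

The expression $2\cosh\gamma(\theta)-2\cos\theta'$ is symmetric in $\theta$ and $\theta'$, and the average of its logarithm over $\theta'$ is $\gamma(\theta)$. This gives the factorization
$$
\gamma={\rm const}-\Gamma(\zeta)-\Gamma(1/\zeta),\qquad\Gamma(\zeta)=-\frac1\pi\int_0^\pi\ln\big(1-\zeta e^{-\gamma(\theta')}\big)\,d\theta'.
$$
The function $\Gamma$ is analytic for $|\zeta|<e^m$ and has a finite limit as $\zeta\uparrow e^m$. The product $e^{-\Gamma(\zeta)}D$ contains only nonnegative powers. It is also a multiple of $e^{\Gamma(1/\zeta)}e^\gamma D$, which contains only nonpositive powers. It is therefore constant, and $D(\zeta)=D(0)e^{\Gamma(\zeta)}$.

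Now sum (A1) against $\zeta^j$ over the floor sites $(j,0)$ with $j\ge0$:
$$
(2\cosh m-\zeta-\zeta^{-1})\sum_{j\ge0}g(j,0)\zeta^j+\frac{g_0}\zeta+D(\zeta)=1.\tag{A2}
$$
For a single step, (21) holds at all times. Hence
$$
e^{mj}g(j,0)\le\int_0^\infty\min(1,Ct^{-1/2})\,\mathbf P(X_t=j)\,dt\to0\qquad(j\to\infty).
$$
It follows that (A2) extends to $0<|\zeta|<e^m$, and that its first term vanishes both at $\zeta=e^{-m}$ and as $\zeta\uparrow e^m$. Thus $D(e^{\pm m})=1-e^{\mp m}g_0$. These two values cannot both be zero, so $D(0)\ne0$.

Taking their ratio and writing $g_0=\cosh m-\kappa'$, we obtain
$$
\frac{\kappa'+\sinh m}{\kappa'-\sinh m}=\exp\big[2m+\Gamma(e^m)-\Gamma(e^{-m})\big]=e^{2J}.
$$
Hence $\kappa'=\sinh m\,\coth J=\kappa$, as required. ∎
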